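\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\ft}{\mathbb{F}_2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kp}{\kappa}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\Ex}{\mathsf{E}}
\newtheorem{theorem}{Theorem}[section]
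\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Length of Strongly Secure Index Codes\\ over an Arbitrary Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Index codes that withstand $\mu$ eavesdropped and $\delta$ corrupted transmissions are studied. Dau, Skachek and Chee (2011) proved that the shortest \emph{linear} such code has length $\kp_q+\mu+2\delta$ when the field is \emph{large}, where $\kp_q$ is the min-rank. Both restrictions are lifted here. Over every field, the optimal linear length is determined exactly for $\delta=0$. For fixed $\delta>0$, the costs of secrecy and of error correction are shown to add up, to within $O(\log\log\kp_q)$. For $\kp_q,\mu\ge2$, the field size needed for the length $\kp_q+\mu+2\delta$ is found: subject to the MDS conjecture, and apart from a hyperoval exception, it is $q\ge\kp_q+\mu+2\delta-1$. For nonlinear codes over large fields, the optimal length is $\ell_q+\mu+2\delta$, where $\ell_q$ is the length of a shortest index code. For $q=2$ and fixed $\mu,\delta$, the overhead of linear codes lies between $\lfloor\mu/2\rfloor\log\kp_2$ and $(\lfloor\mu/2\rfloor+\delta)\log\kp_2$, and that of general codes lies between $\delta\log\ell_2$ and $(\lfloor\mu/2\rfloor+\delta)\log\ell_2$, up to additive constants. All four coefficients are best possible.
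\end{abstract}

\section{Introduction}

In the Index Coding with Side Information (ICSI) problem of Birk and Kol~\cite{BK}, a sender broadcasts to several receivers. Each of them holds some of the sender's messages and requests another one. The aim is to serve all requests with few transmissions. Bar-Yossef \emph{et al.}~\cite{BBJK} identified the length of a shortest linear index code with the min-rank $\kp_q$. The length $\ell_q$ of a shortest unrestricted code is governed by the chromatic number of the confusion graph~\cite{BBJK,Alon}, and it can be far smaller than $\kp_q$~\cite{LS}.

Dau, Skachek and Chee~\cite{DSC} introduced an adversary who owns $t$ messages, listens to $\mu$ transmissions and corrupts $\delta$ transmissions. They proved that a linear code which is strongly secure against this adversary has length at least $\kp_q+\mu+2\delta$, and that this length is achieved if $q\ge\kp_q+\mu+2\delta+1$. Their theorem leaves open what happens over smaller fields, and what nonlinear codes can do.

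Later work that we are aware of addresses these questions for $\mu=0$. For linear codes, the bounds of~\cite{DSC2} (see also~\cite{BC}) compare the optimal length with lengths of classical codes. It is also shown in~\cite{DSC2}, for the pentagon, that concatenating an optimal index code with an optimal classical code need not be optimal. A Singleton bound for nonlinear error-correcting index codes appears in~\cite{GR}. Security against an adversary who hears all transmissions is a different problem; see~\cite{DSC,Ong}. Without side information, our setting is that of the wiretap channel of type~II~\cite{OW} and of ramp secret sharing from nested codes~\cite{CCG}.

Let $\N_q(\mu,\delta)$ be the optimal length of a strongly secure linear code for a given instance, and $\M_q(\mu,\delta)$ the optimal length among all codes. Let $N_q[k,d]$ be the length of a shortest linear code of dimension $k$ and distance at least $d$. We obtain the following results.
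\begin{itemize}
\item[(i)] Over every field, $\N_q(\mu,0)=N_q[\kp_q,\mu+1]$ and
\[
0\le\N_q(\mu,\delta)-\N_q(0,\delta)-\big(N_q[\kp_q,\mu+1]-\kp_q\big)\le O(\log\log\kp_q).
\]
The left inequality holds for all parameters and implies the lower bound of~\cite{DSC}.
\item[(ii)] For $\mu\ge2$, no choice of side information allows the length $N=\kp_q+\mu+2\delta$ unless an $[N,\mu]_q$ MDS code exists. This identifies the field size that the theorem of~\cite{DSC} requires. For $\mu\le1$, in contrast, the length $N$ is attained over \emph{every} field by instances of every large min-rank.
\item[(iii)] For all $q$ we have $\M_q(\mu,\delta)\ge\ell_q+\mu+2\delta$, with equality when $q\ge\ell_q+\mu+2\delta$.
\item[(iv)] For $q=2$, we find the least and the greatest possible overhead, both for linear and for general codes (Theorem~\ref{thm:main}).
\end{itemize}

The last result shows an asymmetry. A linear binary code always pays a logarithmic price for secrecy when $\mu\ge2$, but for some instances it corrects $\delta$ errors with only $2\delta$ extra bits. A general binary code always pays a logarithmic price for error correction, but for some instances secrecy is almost free. In particular, the optimal length over $\ft$ is not determined by $\kp_2$ (respectively, $\ell_2$), even up to an additive constant. The two families of instances behind this, Constructions~C and~D, take most of the work.

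Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:basic} sets up the model. Linear codes are treated in Section~\ref{sec:linear} and general codes in Section~\ref{sec:general}. Open questions are listed in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\wt$ for the Hamming weight, $\dist$ for the Hamming distance, and $\be_i$ for the $i$th unit vector. The minimum distance of a code $\C$ is $\dist(\C)$, with $\dist(\{0\})=\infty$. The restriction of $\C$ to a set $W$ of coordinates is $\C|_W$. An \emph{information set} of $\C$ is a set $J$ of $\dim\C$ coordinates with $\C|_J=\fq^J$. We put
\[
\rho_q(k,\mu)=N_q[k,\mu+1]-k .
\]
The Singleton bound gives $\rho_q(k,\mu)\ge\mu$.

Logarithms without a base are binary. In asymptotic statements $q,\mu,\delta$ are fixed and $\kp_q$ (or $\ell_q$) is large. The implied constants depend only on $q,\mu,\delta$, never on the instance.

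The \emph{MDS conjecture} states that an $[N,k]_q$ MDS code with $2\le k\le N-2$ has $N\le q+1$, except that $N\le q+2$ if $q$ is even and $k\in\{3,q-1\}$. Ball~\cite{Ball} proved it for prime $q$. A proof for even $q$ is given in the recent preprint~\cite{CH}.

We need two families of nested codes. The first is taken from~\cite{EJKL}.

\begin{lemma}\label{lem:mds}
Let $k\ge1$ and $N=k+\mu+2\delta$. If $q\ge N$, or if $q=N-1$ and $k\ge2$, then there are MDS codes $\C_0\subset\C_1\subseteq\fq^N$ of dimensions $\mu$ and $k+\mu$.
\end{lemma}
\begin{proof}
For $q\ge N$, take Reed--Solomon codes. For $q=N-1$, obtain $\C_1$ by evaluating the binary forms of degree $k+\mu-1$ on the projective line. Obtain $\C_0$ from the multiples of a fixed irreducible form of degree $k$, which has no zero on that line.
\end{proof}

The second is a version of the self-orthogonality of dual BCH codes (cf.~\cite{Steane}) that allows many lengths. Let $\theta_j$ be the number of integers in $[j-1]$ that are not divisible by $q$, with $\theta_0=0$. For $q=2$ we have $\theta_j=\lfloor j/2\rfloor$.

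\begin{lemma}\label{lem:bch}
Let $D\ge1$, and let $N$ be a positive multiple of $q^{2D}$. There are linear codes
\[
\{0\}=\R_0\subseteq\R_1\subseteq\dots\subseteq\R_D\subseteq\R_D^\perp\subseteq\fq^N
\]
with $\dist(\R_j^\perp)>j$ and $\dim\R_j\le1+\theta_j\lceil\log_qN\rceil$. In particular, $\dist(\R_j)>D$ for all $j\le D$.
\end{lemma}
\begin{proof}
Let $e=\lceil\log_qN\rceil$. Index the coordinates by a set $A\subseteq\mathbb{F}_{q^e}$ of size $N$ which is a union of cosets of an $\fq$-subspace of dimension $2D$. Put
\[
\R_j=\{(\mathrm{Tr}\,p(\alpha))_{\alpha\in A}:\ p\in\mathbb{F}_{q^e}[T],\ \deg p<j\},
\]
where $\mathrm{Tr}$ is the trace to $\fq$. Then $\R_j^\perp$ is defined by the equations $\sum_\alpha u_\alpha\alpha^i=0$ for $0\le i<j$. The Vandermonde determinant gives $\dist(\R_j^\perp)>j$. The equation for $i=0$ is a single condition over $\fq$, and the equation for $qi$ is the $q$th power of that for $i$. This gives the bound on the dimension.

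On each coset, a word of $\R_D$ is a polynomial of degree less than $D$ in $2D$ variables over $\fq$. Every monomial of a product of two such polynomials omits a variable, and so sums to zero over the coset. Hence $\R_D\subseteq\R_D^\perp$.
\end{proof}

Section~\ref{sec:general} uses five classical facts. Write $\mathrm{vol}(N,r)=\sum_{i\le r}\binom Ni$.
\begin{itemize}
\item \emph{Sauer--Shelah lemma}~\cite{Sauer}. If $S\subseteq\{0,1\}^N$ and $|S|>\mathrm{vol}(N,r)$, then the restriction of $S$ to some $r+1$ coordinates is all of $\{0,1\}^{r+1}$.
\item \emph{Harper's theorem}~\cite{Harper}. If $S\subseteq\ft^N$ and $|S|\ge\mathrm{vol}(N,r)$, then at least $\mathrm{vol}(N,r+\delta)$ vectors lie within distance $\delta$ of $S$.
\item \emph{Bonami's lemma}~\cite[Ch.~9]{OD}. A real polynomial $p$ of degree at most $\mu$ in independent uniform signs satisfies $\Ex p^4\le9^\mu(\Ex p^2)^2$.
\item \emph{McDiarmid's inequality}~\cite{McD}. Suppose that a function of $K$ independent variables changes by at most $1$ when one variable is changed. Then it exceeds its mean by $a\ge0$ or more with probability at most $e^{-2a^2/K}$.
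\item \emph{Borsuk--Ulam theorem}~\cite[Sec.~5.3]{Mat}. If $Z=-Z$ is a $(K-1)$-connected subset of a Euclidean space, then every odd continuous map $Z\to\mathbb{R}^K$ has a zero.
\end{itemize}

\section{Secure Index Codes and Some Basic Results}\label{sec:basic}

An instance $(m,n,\X,f)$ has $n$ messages $\bx\in\fq^n$ and $m\ge1$ receivers. Receiver $R_i$ owns $\bx_{\X_i}$ and requests $x_{f(i)}$, where $f(i)\notin\X_i$. Following~\cite{DSC}, let
\[
\I=\{\bz\in\fq^n:\ \bz_{\X_i}=0\text{ and }z_{f(i)}\ne0\text{ for some }i\in[m]\}.
\]
Two vectors are \emph{confusable} if their difference lies in $\I$. This relation defines the \emph{confusion graph} on $\fq^n$, whose chromatic number we denote by $\chi$.

A \emph{randomized code} of length $N$ assigns to each $\bx$ a probability distribution on $\fq^N$, from which the broadcast $\bY$ is drawn. Let $S_{\bx}$ be the support of that distribution.

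\begin{definition}\label{def:code}
A randomized code is a \emph{$(\mu,\delta)$-code} if
\begin{enumerate}
\item $\dist(S_{\bx},S_{\bx'})>2\delta$ whenever $\bx$ and $\bx'$ are confusable;
\item for every $W\subseteq[N]$ with $|W|\le\mu$, the distribution of $\bY_W$ does not depend on $\bx$.
\end{enumerate}
\end{definition}

\begin{remark}
This is the $(\mu,t,\delta)$-strong security of~\cite{DSC}, for any $0\le t<n$. The first condition says exactly that every receiver decodes correctly in the presence of $\delta$ errors. The secrecy condition of~\cite{DSC} is that, for uniform $\bX$ and every $t$-set $A\subseteq[n]$, the vector $\bX_{[n]\setminus A}$ is independent of $(\bY_W,\bX_A)$. Equivalently, the distribution of $\bY_W$ depends only on $\bx_A$. Every index lies outside some $t$-set, so this is the second condition.
\end{remark}

A code is \emph{linear} if $\bY=\bx\bP+\bg\bQ$, where $\bP,\bQ$ are matrices over $\fq$ and $\bg$ is a uniform vector. Let $\C_0$ be the row space of $\bQ$, and let $\C$ be the space spanned by the rows of $\bP$ and $\bQ$. Then $\bY$ is uniform on $\bx\bP+\C_0$, and the two conditions become
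\begin{align}
&\wt(\bz\bP+\bc)>2\delta&&\text{for all }\bz\in\I,\ \bc\in\C_0,\label{eq:E}\\
&\C|_W=\C_0|_W&&\text{for all }|W|\le\mu.\label{eq:S}
\end{align}
Condition~\eqref{eq:S} holds whenever $\dist(\C_0^\perp)>\mu$.

The least lengths of a linear and of an arbitrary $(\mu,\delta)$-code are $\N_q(\mu,\delta)$ and $\M_q(\mu,\delta)$. Randomness is of no use when $\mu=0$. Thus $\N_q(0,0)=\kp_q$ and $\M_q(0,0)=\ell_q=\lceil\log_q\chi\rceil$. Deleting $2\delta$ coordinates of a $(\mu,\delta)$-code leaves a $(\mu,0)$-code, so
\begin{equation}\label{eq:singleton}
\N_q(0,\delta)\ge\kp_q+2\delta,\qquad\M_q(0,\delta)\ge\ell_q+2\delta .
\end{equation}

The next construction is the coset coding of~\cite{OW}, used as in~\cite{DSC}.

\medskip\noindent\textbf{Construction A:} Let $\C_0\subset\C_1\subseteq\fq^N$ be linear codes with $\dist(\C_0^\perp)>\mu$, $\dist(\C_1)>2\delta$ and $\dim\C_1/\C_0\ge k$. Apply a deterministic index code of length $k$, embed its output linearly in $\C_1/\C_0$, and broadcast a uniform element of the resulting coset.
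\medskip

Confusable vectors receive different cosets inside $\C_1$, so this is a $(\mu,\delta)$-code. It is linear if the index code is. We take $\C_0=\R_\mu$ and $\C_1=\R_{2\delta}^\perp$ from Lemma~\ref{lem:bch}, with $D=\mu+2\delta+1$ and the least length $N$ that gives enough cosets. This yields the following bounds.

\begin{corollary}\label{cor:upper}
For every instance,
\[
\N_q(\mu,\delta)\le\kp_q+(\theta_\mu+\theta_{2\delta})\log_q\kp_q+O(1),\qquad
\M_q(\mu,\delta)\le\ell_q+(\theta_\mu+\theta_{2\delta})\log_q\ell_q+O(1).
\]
\end{corollary}

\section{Linear Codes over an Arbitrary Field}\label{sec:linear}

\subsection{A Lower Bound on the Length}

\begin{lemma}\label{lem:linear}
Consider a linear $(\mu,\delta)$-code of length $N$, and let $\eta=\dim\C_0$. Then
\begin{enumerate}
\item $\dim\C\ge\kp_q+\eta$;
\item $\eta\ge\rho_q(\kp_q,\mu)$;
\item $N\ge\N_q(0,\delta)+\eta$.
\end{enumerate}
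\end{lemma}
\begin{proof}
1) By~\eqref{eq:E}, the map $\bx\mapsto\bx\bP+\C_0\in\C/\C_0$ is a linear index code.

2) Let $J$ be an information set of $\C$. The words of $\C_0^\perp$ supported in $J$ form a code of length $|J|$ and redundancy at most $\eta$. By~\eqref{eq:S}, such a word of weight at most $\mu$ lies in $\C^\perp$. It is then zero, because $J$ is an information set. So the code has distance greater than $\mu$. By part~1, we can shorten it to length $\kp_q+\eta$, and its dimension is then still at least $\kp_q$.

3) Let $J_0$ be an information set of $\C_0$. The coset $\bx\bP+\C_0$ contains exactly one vector that vanishes on $J_0$, and this vector is linear in $\bx$. By~\eqref{eq:E}, its other $N-\eta$ coordinates form a linear $(0,\delta)$-code.
\end{proof}

\begin{theorem}\label{thm:exact}
For every instance and all $q,\mu,\delta$,
\[
\N_q(\mu,\delta)\ge\N_q(0,\delta)+\rho_q(\kp_q,\mu).
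\]
Equality holds for $\delta=0$, that is, $\N_q(\mu,0)=N_q[\kp_q,\mu+1]$.
\end{theorem}
\begin{proof}
The inequality follows from parts~2 and~3 of Lemma~\ref{lem:linear}. For $\delta=0$, use Construction~A, where $\C_1$ is the whole space and $\C_0^\perp$ is a shortest code of dimension $\kp_q$ and distance greater than $\mu$.
\end{proof}

\subsection{A Construction of Nearly Optimal Codes}

Construction~A ignores the side information when it corrects errors. The next construction adds secrecy to an \emph{optimal} error-correcting index code instead.

\medskip\noindent\textbf{Construction B:} Let $\bx\mapsto\bx\bL$ be a linear $(0,\delta)$-code of length $N_1=\N_q(0,\delta)$. Let $\bA$ be an $\eta\times N_1$ matrix in which any $\mu$ or fewer columns are independent. Let $\mathfrak F$ be a linear $(\mu,\delta)$-code for the instance with $\eta$ messages, all requested, and no side information. Choose $\bg\in\fq^\eta$ uniformly and broadcast
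\[
\big(\bx\bL+\bg\bA\ \big|\ \mathfrak F(\bg)\big),
\]
where $\mathfrak F$ uses fresh randomness.

\begin{theorem}\label{thm:add}
For every field and every instance,
\[
\N_q(\mu,\delta)=\N_q(0,\delta)+\rho_q(\kp_q,\mu)+O(\log\log\kp_q).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:exact} only the upper bound is needed, and we may assume $\mu\ge1$. In Construction~B, a receiver recovers $\bg$ from the second block, subtracts $\bg\bA$ from the first block, and decodes. The adversary's view of the second block is independent of $\bg$. Conditionally on that view, any $\mu$ symbols of the first block are therefore uniform. Hence the construction gives a linear $(\mu,\delta)$-code.

Corollary~\ref{cor:upper} gives $N_1\le\kp_q+O(\log\kp_q)$ and $\rho_q(\kp_q,\mu)=O(\log\kp_q)$. We take $\bA$ to be block diagonal, with surplus columns deleted. The first block is a parity-check matrix of a shortest code of dimension $\kp_q$ and distance greater than $\mu$. The second block is a generator matrix of a code $\R_\mu$ from Lemma~\ref{lem:bch}, whose length is $O(\log\kp_q)$ and at least $N_1-\kp_q$. Then $\eta\le\rho_q(\kp_q,\mu)+O(\log\log\kp_q)$. By Corollary~\ref{cor:upper} again, $\mathfrak F$ can be chosen of length $\eta+O(\log\log\kp_q)$.
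\end{proof}

\subsection{The Required Field Size}

\begin{theorem}\label{thm:field}
Let $N=\kp_q+\mu+2\delta$.
\begin{enumerate}
\item If $q\ge N$, or if $q=N-1$ and $\kp_q\ge2$, then $\N_q(\mu,\delta)=N$.
\item If $\mu\ge1$ and $\N_q(\mu,\delta)=N$, then an $[N,\mu]_q$ MDS code exists.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~1 follows from Lemma~\ref{lem:mds}, Construction~A, Theorem~\ref{thm:exact} and~\eqref{eq:singleton}.

For part~2, take a linear $(\mu,\delta)$-code of length $N$. Lemma~\ref{lem:linear} and~\eqref{eq:singleton} give $\mu\le\dim\C_0\le N-\kp_q-2\delta=\mu$. Fix a set $W$ of $\mu$ coordinates, and delete $2\delta$ coordinates outside $W$. What remains is a linear $(\mu,0)$-code of length $\kp_q+\mu$. By parts~1 and~2 of Lemma~\ref{lem:linear}, its row space is all of $\fq^{\kp_q+\mu}$. Hence $\C_0|_W=\C|_W=\fq^W$. As $W$ was arbitrary, $\C_0$ is MDS.
\end{proof}

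\begin{corollary}\label{cor:field}
Let $\kp_q,\mu\ge2$ and $N=\kp_q+\mu+2\delta$. Suppose that the MDS conjecture holds over $\fq$, as it does for prime $q$. Exclude the case in which $q=N-2$ is even and $\mu\in\{3,q-1\}$. Then, for every instance,
\[
\N_q(\mu,\delta)=\kp_q+\mu+2\delta\quad\text{if and only if}\quad q\ge\kp_q+\mu+2\delta-1 .
\]
\end{corollary}

\begin{remark}
By~\cite{CH}, the corollary applies to all even $q$. The conjecture cannot be avoided: by Theorem~\ref{thm:exact}, the case $\delta=0$ of the corollary is itself a statement on the existence of MDS codes.
\end{remark}

\subsection{Instances with Cheap Error Correction}

It remains to understand the term $\N_q(0,\delta)$ in Theorem~\ref{thm:add}. It lies between $\kp_q+2\delta$ and $N_q[\kp_q,2\delta+1]$, and the upper value is attained when there is no side information~\cite{DSC2}. We now show that the lower value is attained as well, over every field.

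The idea is to fix a code first and to include every receiver that it can serve, in the spirit of the universal graphs of Peeters~\cite{Peeters}. The difficulty is to show that no unrelated linear code serves these receivers more cheaply.

\medskip\noindent\textbf{Construction C:} Let $\delta\ge1$, and let $\C_0\subseteq\fq^N$ be a linear code with
\[
\dim\C_0\le N/2,\qquad\dist(\C_0^\perp)>\mu,\qquad\dist(\C_0)>2\delta(2\delta+3).
\]
Put $V=\fq^N/\C_0$ and $v=\dim V$. Let $B_r\subseteq V$ be the set of cosets that contain a vector of weight at most $r$. Put $B=B_{2\delta}$ and $U=V\setminus B$. Both sets are closed under nonzero scalars. Let $U_0$ contain one representative of each set $\fq^*u$, $u\in U$.

There is a message $x_u$ for each $u\in U_0$. There is a receiver for each pair $(u,Y)$ with $u\in U_0$, $Y\subseteq U_0$ and
\[
(u+\spn\,Y)\cap B=\varnothing .
\]
This receiver requests $x_u$ and owns all messages indexed outside $Y\cup\{u\}$.

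\begin{lemma}\label{lem:sumset}
Let $b\in\fq^N$, and let $E_1,\dots,E_d\subseteq\fq^N$ satisfy $|E_j|>q^{j-1}$. Then $b+E_1+\dots+E_d$ contains a vector of weight at least $d$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Two vectors of $E_1$ differ in some coordinate $i$. For $j\ge2$, choose $E_j'\subseteq E_j$ which is constant in coordinate $i$ and has $|E_j'|>q^{j-2}$. For one of the two vectors, say $e$, every element of $b+e+E_2'+\dots+E_d'$ is nonzero in coordinate $i$. Delete this coordinate and apply the induction hypothesis to $b+e$ and $E_2',\dots,E_d'$.
\end{proof}

\begin{theorem}\label{thm:C}
If $N$ is large enough in terms of $q$ and $\delta$, then the instance of Construction~C has $\N_q(\mu,\delta)\le N$ and $\kp_q=N-\dim\C_0-2\delta$.
\end{theorem}
\begin{proof}
Broadcast a uniform element of the coset $\sum_ux_uu\in V$. This is a linear code, and it satisfies~\eqref{eq:S}. If $\bz\in\I$, then $\sum_uz_uu$ is a nonzero multiple of an element of $u+\spn\,Y$ for some receiver $(u,Y)$. It thus lies outside $B$, which is~\eqref{eq:E}. So $\N_q(\mu,\delta)\le N$. Lemma~\ref{lem:linear} and~\eqref{eq:singleton} then give $\kp_q\le v-2\delta$.

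Suppose that there is a linear index code of length $k=v-2\delta-1$. Let $\psi(u)\in\fq^k$ be the row of its matrix that belongs to $u\in U_0$. Extend $\psi$ to $U$ by $\psi(\lambda u)=\lambda\psi(u)$. For all $u\in U$ and $Y\subseteq U$,
\begin{equation}\label{eq:star}
\psi(u)\in\spn\,\psi(Y)\quad\Longrightarrow\quad(u+\spn\,Y)\cap B\ne\varnothing .
\end{equation}
Otherwise, after scaling, $(u,Y)$ is a receiver, and the linear dependence is a vector of $\I$ that the code maps to zero. Taking $Y=\varnothing$ shows that $\psi(u)\neq0$. Below we use that $|B_r|\le(qN)^r$, while $|V|=q^v\ge q^{N/2}$.

\emph{Step 1: many points can be perturbed.} For $u\in U$, let
\[
\Phi(u)=\{e\in B:\ u+e\in U\text{ and }\psi(u+e)\in\fq^*\psi(u)\}.
\]
This set contains $0$. Call $u$ and $u'$ equivalent if $\psi(u')\in\fq^*\psi(u)$. In that case~\eqref{eq:star} gives $u'\in\lambda u+B$ for some $\lambda$, and $\lambda\ne0$ because $u'\notin B$. Hence $u'\in\lambda(u+\Phi(u))$. The class of $u$ therefore has at most $(q-1)|\Phi(u)|\le q|B|$ elements.

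There are at most $(q^k-1)/(q-1)$ classes. Consequently, fewer than $q^{k+2\delta}=q^{v-1}$ points have $|\Phi(u)|\le q^{2\delta}$. For large $N$, the set $\Omega=\{u\in U:|\Phi(u)|>q^{2\delta}\}$ thus has
\[
|\Omega|\ge q^v-q^{v-1}-|B|\ge q^v/3 .
\]

\emph{Step 2: a dependence in general position.} Let $h=2\delta+2$ and $R=4\delta(h+1)$. Consider the tuples $(u_1,\dots,u_h)\in\Omega^h$ with
\begin{equation}\label{eq:dep}
\sum_{j\le h/2}\psi(u_j)=\sum_{j>h/2}\psi(u_j).
\end{equation}
By the Cauchy--Schwarz inequality, there are at least $|\Omega|^h/q^k\ge3^{-h}q^{v(h-1)}$ of them. Call such a tuple \emph{degenerate} if $\sum_j\lambda_ju_j\in B_R$ for some nonzero $\lambda\in\fq^h$ that has a zero entry.

Fix $\lambda$ with $\lambda_a=0$ and $\lambda_{a'}\ne0$. Once the $u_j$ with $j\ne a,a'$ are chosen, there are at most $|B_R|$ choices for $u_{a'}$. Then~\eqref{eq:dep} determines $\psi(u_a)$, which leaves at most $q|B|$ choices for $u_a$. So there are at most $q^{h+1}|B||B_R|\,q^{v(h-2)}$ degenerate tuples. For large $N$ a nondegenerate tuple exists, and we fix one.

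\emph{Step 3: a sumset inside $B$.} Take any $e_j\in\Phi(u_j)$, $j\in[h]$. By~\eqref{eq:dep}, $\psi(u_1+e_1)$ lies in the span of the vectors $\psi(u_j+e_j)$, $j\ge2$. By~\eqref{eq:star}, there is $\lambda\in\fq^h$ with
\[
\lambda_1=1,\qquad\sum_j\lambda_j(u_j+e_j)\in B .
\]
It follows that $\sum_j\lambda_ju_j\in B_{R/2}$. By nondegeneracy, $\lambda$ has no zero entry. Moreover, $\lambda$ does not depend on the $e_j$: the difference of two such vectors has first entry zero and gives a sum in $B_R$, so it vanishes. With $b=\sum_j\lambda_ju_j$ we conclude that
\[
b\in B,\qquad b+\lambda_1\Phi(u_1)+\dots+\lambda_{2\delta+1}\Phi(u_{2\delta+1})\subseteq B .
\]

Replace $b$, and each element of each $\lambda_j\Phi(u_j)$, by a representative in $\fq^N$ of weight at most $2\delta$. Lemma~\ref{lem:sumset} gives a sum $\by$ of these representatives with $2\delta<\wt(\by)\le2\delta(2\delta+2)$. Its coset lies in $B$, so it contains a vector $\by'$ of weight at most $2\delta$. Then $\by-\by'$ is a nonzero word of $\C_0$ of weight at most $2\delta(2\delta+3)$. This contradicts the choice of $\C_0$.
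\end{proof}

\begin{corollary}\label{cor:C}
Fix any $q$ and any $\delta\ge1$.
\begin{enumerate}
\item If $\mu\le1$, there are instances of every sufficiently large min-rank with $\N_q(\mu,\delta)=\kp_q+\mu+2\delta$.
\item For every $\mu$, there are instances of arbitrarily large min-rank with $\N_q(\mu,\delta)\le\kp_q+\theta_\mu\log_q\kp_q+O(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For part~1, let $\C_0$ be the zero code if $\mu=0$ and the repetition code if $\mu=1$. For part~2, let $\C_0=\R_\mu$, with $D=\mu+2\delta(2\delta+3)$ in Lemma~\ref{lem:bch}.
\end{proof}

Part~1 shows that Corollary~\ref{cor:field} needs the hypothesis $\mu\ge2$. Together with the sphere-packing bound, it also shows that concatenation can waste $\delta\log_q\kp_q-O(1)$ transmissions when $\mu=0$.

\section{General Codes}\label{sec:general}

\subsection{Large Fields}

\begin{theorem}\label{thm:large}
For every instance and all $q,\mu,\delta$,
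\[
\M_q(\mu,\delta)\ge\M_q(0,\delta)+\mu\ge\ell_q+\mu+2\delta .
\]
Equality holds throughout if $q\ge\ell_q+\mu+2\delta$, and also if $q=\ell_q+\mu+2\delta-1$ and $\ell_q\ge2$.
\end{theorem}
\begin{proof}
A $(\mu,\delta)$-code has length $N>\mu$, since otherwise all the sets $S_{\bx}$ would coincide. Fix a set $W$ of $\mu$ coordinates, and a value $a$ that $\bY_W$ takes with positive probability. This probability is the same for all $\bx$. So we can choose $\by(\bx)\in S_{\bx}$ with $\by(\bx)_W=a$ for every $\bx$. The other $N-\mu$ coordinates of $\by(\bx)$ form a $(0,\delta)$-code, and~\eqref{eq:singleton} applies. Equality follows from Lemma~\ref{lem:mds} and Construction~A.
\end{proof}

The theorem covers vector linear codes, since a block of $b$ symbols over $\mathbb{F}_p$ can be read as one symbol over $\mathbb{F}_{p^b}$.

\subsection{Lower Bounds for Binary Codes}

From now on $q=2$, $\ell=\ell_2$ and $s=\lfloor\mu/2\rfloor$. The first lemma shows that Corollary~\ref{cor:C} has no analogue for general codes.

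\begin{lemma}\label{lem:cover}
For every instance, $\M_2(\mu,\delta)\ge\ell+\delta\log\ell-O(1)$.
\end{lemma}
\begin{proof}
Let $\delta\ge1$. Take a $(\mu,\delta)$-code of length $N\ge\ell+2\delta$, and put $a=\lfloor\log(N/\delta)\rfloor$. Fix $\delta$ disjoint blocks of $2^a-1$ coordinates. For each $\bx$, pick a vector of $S_{\bx}$ and move each of its blocks to the nearest word of the Hamming code. At most $\delta$ coordinates change, so confusable vectors still receive different words. Only $2^{N-a\delta}$ words can arise, and therefore $\ell\le N-a\delta$.
\end{proof}

The second lemma combines Harper's theorem with the argument behind Rao's bound for orthogonal arrays~\cite{Rao}. Let $S_{\bx}^+$ be the set of vectors within distance $\delta$ of $S_{\bx}$.

\begin{lemma}\label{lem:volume}
There is $c=c(\mu,\delta)>0$ with the following property. If $\ell$ is large, then every binary $(\mu,\delta)$-code of length $N\le1.05\,\ell$ has $|S_{\bx}^+|\ge cN^{s+\delta}$ for all $\bx$.
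\end{lemma}
\begin{proof}
Let $S=\bigcup_{\bx}S_{\bx}$. Picking one vector from each $S_{\bx}$ colors the confusion graph. Hence
\[
|S|\ge\chi>2^{\ell-1}>2^{0.92N}\ge\mathrm{vol}(N,\lfloor N/3\rfloor).
\]
By the Sauer--Shelah lemma, $S$ takes all values on some $\lceil N/3\rceil$ coordinates. The $K=\binom{\lceil N/3\rceil}{s}$ multilinear monomials of degree $s$ in these coordinates are thus linearly independent as real functions on $S$.

Let $p$ be a real polynomial of degree at most $s$. Each monomial of $p^2$ involves at most $\mu$ coordinates, so $\Ex\,p(\bY)^2$ does not depend on $\bx$. If $p$ vanishes on one set $S_{\bx}$, it therefore vanishes on $S$. So the $K$ monomials are independent on each $S_{\bx}$, and $|S_{\bx}|\ge K$.

Take $K$ vectors of $S_{\bx}$, and let $a=\lceil\mathrm{vol}(N,s)/K\rceil=O(1)$. Since $aK^2<2^N$, we can greedily choose $a$ pairwise disjoint translates of this set. Harper's theorem, applied to their union, gives $a\,|S_{\bx}^+|\ge\mathrm{vol}(N,s+\delta)$.
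\end{proof}

\begin{corollary}\label{cor:volume}
For every instance with $n$ messages,
\[
\M_2(\mu,\delta)\ge\ell+(s+\delta)\log\ell-\log n-O(1).
\]
If all messages are requested and there is no side information, then the term $\log n$ can be omitted.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:upper}, Lemma~\ref{lem:volume} applies to an optimal code. The sets $S_{\bx}^+$ of confusable vectors are disjoint. Without side information, all $2^n=2^\ell$ of these sets are disjoint, so $2^\ell cN^{s+\delta}\le2^N$.

In general, choose $\lceil n2^N/(cN^{s+\delta})\rceil$ independent uniform vectors of $\ft^N$. They miss a given set $S_{\bx}^+$ with probability at most $e^{-n}<2^{-n}$. So some choice meets every $S_{\bx}^+$. Coloring $\bx$ by a chosen vector in $S_{\bx}^+$ shows that $\chi$ is at most the number of chosen vectors.
\end{proof}

\subsection{Instances with Cheap Secrecy}

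The term $\log n$ in Corollary~\ref{cor:volume} cannot be dropped in general. We construct instances for which a shortest index code is so wasteful that the randomness needed for secrecy fits into the waste.

For $\nu\ge2$, put $r=\sqrt\nu/2$. Let $G_\nu$ be the graph on $\{\pm1\}^\nu$ in which two vectors are adjacent if they agree in at most $r$ coordinates. Alon \emph{et al.}~\cite{Alon} used graphs of this type to separate the chromatic number of a confusion graph from its fractional version, with a lower bound of order $\sqrt\nu$. See also~\cite{BCK} and~\cite[Sec.~2.6]{Ellis}. We need a nearly linear bound. We recall a bound of this order for generalized Kneser graphs being attributed to Kiselev and Kupavskii, so we claim no novelty for the next lemma.

\begin{lemma}\label{lem:borsuk}
The chromatic number of $G_\nu$ is at least $\nu/(8\ln\nu)$.
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_K$ be the color classes, and assume $K\le\nu$. For $\xi\in[-1,1]^\nu$, let $\pi_\xi$ be the product distribution on $\{\pm1\}^\nu$ with mean $\xi$. The map
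\[
\xi\mapsto\big(\pi_\xi(A_j)-\pi_\xi(-A_j)\big)_{j\in[K]}
\]
is continuous and odd. The $K$-skeleton of the solid cube is $(K-1)$-connected, so the map has a zero $\xi$ on this skeleton. At most $K$ coordinates are random under $\pi_\xi$, and some $j$ satisfies $\pi_\xi(A_j)=\pi_\xi(-A_j)\ge1/K$.

Any two vectors of $A_j$ agree in more than $r$ coordinates. Hence the function $\dist(\cdot,A_j)$, which is zero on $A_j$, exceeds $r$ on $-A_j$. It is either at least $r/2$ below its mean on $A_j$, or at least $r/2$ above its mean on $-A_j$. McDiarmid's inequality gives $1/K\le e^{-r^2/(2K)}$. Thus $\nu/4\le2K\ln K\le2K\ln\nu$.
\end{proof}

Call a set $S\subseteq\ft^N$ \emph{$\mu$-uniform} if it carries a probability distribution under which any $\mu$ coordinates are uniform. The next lemma finds many such sets inside a code. It rests on the standard duality between limited independence and polynomials of low degree (see, e.g.,~\cite{BIVW}).

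\begin{lemma}\label{lem:labels}
Let $\mu\ge1$, $N\ge2$ and $\nu=N^{\mu+2}$. Let $\C\subseteq\ft^N$ be a linear code with $\dist(\C^\perp)>4\mu$, and let $k\ge0$ satisfy $|\C|\ge9^{\mu+3}2^k\nu$. Then there are labels $\sigma_{\by}\in\ft^{k+1}$ and $w_{\by}\in\{\pm1\}^\nu$, for $\by\in\C$, such that all the sets
\[
S(\sigma,\tau)=\{\by\in\C:\ \sigma_{\by}=\sigma,\ \langle w_{\by},\tau\rangle>r\},\qquad\sigma\in\ft^{k+1},\ \tau\in\{\pm1\}^\nu,
\]
are $\mu$-uniform.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the real span of the functions $\phi_T(\by)=(-1)^{\sum_{i\in T}y_i}$ with $1\le|T|\le\mu$. Its dimension is at most $N^\mu$. A set $S$ is $\mu$-uniform if the origin lies in the convex hull of the vectors $(\phi_T(\by))_T$, $\by\in S$. By the separation theorem, it suffices that $S$ meet
\[
Z_p=\{\by\in\C:\ p(\by)>0\}
\]
for every nonzero $p\in\mathcal P$.

The sets $Z_p$ are large. Under the uniform distribution on $\C$, any $4\mu$ coordinates are uniform. Hence $\Ex p=0$, $\Ex p^2>0$, and Bonami's lemma gives $\Ex p^4\le9^\mu(\Ex p^2)^2$. By H\"older's inequality, $\Ex|p|\ge3^{-\mu}(\Ex p^2)^{1/2}$. On the other hand,
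\[
\tfrac12\Ex|p|=\Ex\max(p,0)\le(\Ex p^2)^{1/2}\,(|Z_p|/|\C|)^{1/2}.
\]
It follows that $|Z_p|\ge9^{-\mu}|\C|/4$.

The sets $Z_p$ are also few. On any $\dim\mathcal P+1$ points, the values of all $p\in\mathcal P$ obey a common linear relation, which rules out some pattern of positive values. By the Sauer--Shelah lemma, there are at most $(|\C|+1)^{N^\mu}\le2^\nu$ distinct sets $Z_p$.

Now choose all labels independently and uniformly. The variable $\langle w_{\by},\tau\rangle$ is symmetric, with second moment $\nu$ and fourth moment at most $3\nu^2$. By the Paley--Zygmund inequality, it exceeds $r=\sqrt\nu/2$ with probability at least $\frac12\cdot\frac{(3/4)^2}{3}=\frac3{32}$. So a given set $S(\sigma,\tau)$ misses a given set $Z_p$ with probability at most
\[
\exp\Big(-\frac3{32}\cdot2^{-k-1}\cdot\frac{9^{-\mu}|\C|}4\Big)\le e^{-8\nu}.
\]
There are at most $2^{k+1}\cdot2^\nu\cdot2^\nu\le2^{3\nu}$ triples $(\sigma,\tau,Z_p)$. The union bound completes the proof.
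\end{proof}

\noindent\textbf{Construction D:} Let $\mu\ge1$. Take $\C=\R_{2\delta}^\perp\subseteq\ft^N$ from Lemma~\ref{lem:bch}, with $D=4\mu+2\delta$ and $N$ large. Then
\[
\dist(\C)>2\delta,\qquad\dist(\C^\perp)>4\mu,\qquad\dim\C\ge N-\delta\log N-O(1).
\]
Put $\nu=N^{\mu+2}$, and let $k$ be the largest integer allowed in Lemma~\ref{lem:labels}.

The instance has two groups of messages. The first is a vector $\bx'\in\ft^k$, each bit of which is requested by a receiver with no side information. The second has a bit $x_u$ for each vertex $u$ of $G_\nu$. For each ordered pair $(u,u')$ of adjacent vertices, one receiver requests $x_u$ and owns every message except $x_u$ and $x_{u'}$. This second group follows~\cite{Alon}.

Given all the messages $\bx$, the sender computes
\[
\sigma(\bx)=\Big(\bx',\ \sum_ux_u\Big)\in\ft^{k+1},\qquad\tau(\bx)=\prod_{u:\,x_u=1}u\in\{\pm1\}^\nu,
\]
where the product is coordinatewise. It broadcasts a vector of $S(\sigma(\bx),\tau(\bx))$, drawn so that any $\mu$ coordinates are uniform.

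\begin{theorem}\label{thm:D}
The instances of Construction~D have $\ell\to\infty$ as $N\to\infty$, and they satisfy
\[
\M_2(\mu,\delta)\le\ell+\delta\log\ell+\log\log\ell+O(1).
\]
\end{theorem}
\begin{proof}
The secrecy condition holds by Lemma~\ref{lem:labels}. Since $\dist(\C)>2\delta$, error correction follows once we show that confusable vectors $\bx,\tilde\bx$ receive disjoint sets. This is clear if $\sigma(\bx)\ne\sigma(\tilde\bx)$. Otherwise, $\bx$ and $\tilde\bx$ differ exactly in two bits $x_u,x_{u'}$, where $u$ and $u'$ are adjacent. Then $\tau(\bx)$ and $\tau(\tilde\bx)$ agree exactly where $u$ and $u'$ agree. Hence
\[
\langle w,\tau(\bx)\rangle+\langle w,\tau(\tilde\bx)\rangle\le2r\qquad\text{for all }w\in\{\pm1\}^\nu,
\]
and the two sets are disjoint. We conclude that $\ell\le\M_2(\mu,\delta)\le N$.

For each $\bx'$, the vectors $(\bx',\be_u)$ span a copy of $G_\nu$ in the confusion graph. Different copies are completely joined to each other. Lemma~\ref{lem:borsuk} gives $\chi\ge2^k\nu/(8\ln\nu)$. By the choice of $k$, we have $\log(2^k\nu)\ge\dim\C-O(1)$. Therefore
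\[
\ell\ge N-\delta\log N-\log\log N-O(1).
\]
In particular $\log N=\log\ell+O(1)$, and the theorem follows.
\end{proof}

\begin{remark}
Construction~D is the only place where the sender needs a non-uniform distribution. It uses about $2^\nu$ messages, which is consistent with Corollary~\ref{cor:volume}.
\end{remark}

We can now state the range of the optimal length of binary codes.

\begin{theorem}\label{thm:main}
Fix $\mu,\delta\ge0$. For every instance,
\begin{align}
\lfloor\mu/2\rfloor\log\kp_2-O(1)&\le\N_2(\mu,\delta)-\kp_2\le(\lfloor\mu/2\rfloor+\delta)\log\kp_2+O(1),\label{eq:lin}\\
\delta\log\ell_2-O(1)&\le\M_2(\mu,\delta)-\ell_2\le(\lfloor\mu/2\rfloor+\delta)\log\ell_2+O(1).\label{eq:gen}
\end{align}
Each of the four bounds is attained by an infinite family of instances. This holds to within $O(1)$ for both upper bounds and for the lower bound in~\eqref{eq:lin}, and to within $\log\log\ell_2+O(1)$ for the lower bound in~\eqref{eq:gen}.
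\end{theorem}
\begin{proof}
The upper bounds are Corollary~\ref{cor:upper}. The lower bound in~\eqref{eq:lin} follows from Theorem~\ref{thm:exact}, because the sphere-packing bound gives $\rho_2(\kp_2,\mu)\ge\log\binom{\kp_2}{s}$. The lower bound in~\eqref{eq:gen} is Lemma~\ref{lem:cover}.

Without side information, $\kp_2=\ell_2=n$ and $\N_2\ge\M_2$. So Corollary~\ref{cor:volume} shows that both upper bounds are attained. The lower bound in~\eqref{eq:lin} is attained by Corollary~\ref{cor:C} if $\delta\ge1$, and it meets the upper bound if $\delta=0$. The lower bound in~\eqref{eq:gen} is attained by Theorem~\ref{thm:D} if $\mu\ge1$, and it meets the upper bound if $\mu=0$.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:concl}

The formula of~\cite{DSC} extends to all codes over large fields once $\kp_q$ is replaced by $\ell_q$. Over a fixed field it fails in general, and the amount by which it fails depends on the side information. For linear codes, this dependence enters only through $\N_q(0,\delta)$, up to $O(\log\log\kp_q)$. A closed formula for all $q$ should not be expected, since by Theorem~\ref{thm:exact} it would determine every value $N_q[k,d]$.

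Three questions remain.
\begin{enumerate}
\item We do not know whether the error term in Theorem~\ref{thm:add} can be reduced to $O(1)$.
\item The term $\log\log\ell$ in Theorem~\ref{thm:D} comes only from Lemma~\ref{lem:borsuk}. It would disappear if the chromatic number of $G_\nu$ were shown to be linear in $\nu$.
\item For general codes we have found the range of the overhead only for $q=2$. Its range over other fixed alphabets is open.
\end{enumerate}

\end{document}
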